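# The boson peak in the specific heat of glasses: Sharp bounds on its position and on the calorimetric Debye coefficient

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The low-temperature specific heat of glasses is usually analysed with the polynomial $C_{\rm TLS}T+C_{\rm D}T^3+C_{\rm sm}T^5$, and the temperature $T_{\max}$ of the maximum in $C_p/T^3$ is correlated with the Debye temperature $\theta_{\rm D}$. Neither step comes with an error bound. We replace both by inequalities, proved for a class of vibrational spectra that contains the soft-potential spectrum. If $\Delta$ is the height of the maximum above the Debye level, then $1.40\le T_{\max}(C_{\rm sm}/\Delta)^{1/2}\le2.01$, up to two explicit corrections, and both limits are attained. This yields a guaranteed interval for $C_{\rm D}$ from the peak and two low-temperature points, without elastic or spectroscopic data. For simple alcohols its half-width is 0.5–1.3% in $\theta_{\rm D}$, whereas the polynomial in its customary window can miss $C_{\rm D}$ by 10% within the same class. For a non-negative, log-concave cutoff we also bound the whole peak shape and obtain $\theta_{\rm D}/T_{\max}$ to within 10% from the peak height and the number of excess modes.

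## 1. Introduction

The specific heat of a glass exceeds the Debye prediction in two ways [1]. Below about 1 K there is a nearly linear term, ascribed to tunneling states [2]. At a few kelvin, $C_p/T^3$ passes through a broad maximum, the thermal counterpart of the boson peak. In the soft-potential model (SPM), the excess density of states starts as $\omega^4$ and is cut off at higher frequency [3]. The quartic law also appears in computer glasses [4], and it can arise from Rayleigh scattering or phonon dispersion [5].

Ramos, Talón and Vieira [6] used this law to analyse seven glassy phases of simple alcohols. They fitted $C_{\rm TLS}T+C_{\rm D}T^3+C_{\rm sm}T^5$ up to $\frac32T_{\min}$, where $T_{\min}$ locates the minimum of $C_p/T^3$. They then found $T_{\max}\approx\theta_{\rm D}/35$, as in Granato's interstitialcy model [7]. However, their window was justified for one particular cutoff, and the ratio was 42 for 2-propanol and 51 for B$_2$O$_3$.

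Later work has been empirical or tied to a given spectrum. Ramos [8] revised the window and checked $C_{\rm D}$ against sound velocities. Festi *et al.* [5] supplemented calorimetry with a measured density of states. Rasmussen and Sørensen [9] fitted a linear correlation between boson-peak and Debye energies. Scaling forms for the peak have been proposed for glasses and crystals [10–12].

Here we determine the range that these quantities can take when the cutoff is unknown. Rigorous bounds on the thermal properties of harmonic solids are known when spectral moments are given [13]; our input is the peak itself. The mathematical tools are classical sign-change arguments [14] and the star ordering of reliability theory [15]. To our knowledge, the inequalities obtained with them below are new.

## 2. Method

Mode energies $\omega$ are given in kelvin. As in Refs. [5,6], we assume harmonic vibrations and a linear tunneling term with $C_{\rm TLS}\ge0$:

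$$C_p=C_{\rm TLS}T+k_{\rm B}\int_0^\infty g(\omega)E(\omega/T)\,d\omega,\qquad E(x)=\frac{x^2}{4\sinh^2(x/2)}.\tag{1}$$

Frozen intramolecular bands are omitted. We write

$$g(\omega)=a\omega^2+b\omega^4\varphi(\omega)\ge0,\qquad a,b>0,\quad\varphi(0^+)=1.\tag{2}$$

Then $C_{\rm D}=k_{\rm B}aI_4$ and $C_{\rm sm}=k_{\rm B}bI_6$, with $I_4=4\pi^4/15$ and $I_6=16\pi^6/21$. A real spectrum eventually falls below the Debye parabola, so we split $\varphi=\varphi_+-\varphi_-$ into its positive and negative parts. Two hypotheses will be used.

**(A)** $\varphi\le1$ everywhere, and $\varphi\ge0$ up to some $\Omega\ge8T_{\max}$.

**(B)** $\varphi_+(\omega)=\Phi(\omega\,\sigma(\omega))$, where $\sigma$ is any nondecreasing function with values in $[0,\infty]$ and $\Phi$ is either

$$\Phi_G(z)=e^{-z^2}\qquad\text{or}\qquad\Phi_P(z)=(1+z^6)^{-1/2}.$$

Hypothesis (B) says that the cutoff is at least as steep as one of two references, on an unspecified frequency scale. The second reference allows the excess to go on growing linearly with $\omega$ above the peak. We prove below that the SPM cutoff satisfies (B).

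Define the probability density $w(x)=x^4E(x)/I_6$ and the increasing function $h(x)=x\coth(x/2)>x$. They satisfy $xE'/E=2-h$ and $(xw)'=(7-h)w$. The reduced excess $y=C_p/T^3-C_{\rm TLS}/T^2-C_{\rm D}$ obeys

$$y=C_{\rm sm}T^2q,\qquad q(T)=\int_0^\infty\varphi(xT)\,w\,dx,\tag{3}$$

$$T\frac{dy}{dT}=C_{\rm sm}T^2J,\qquad J(T)=\int_0^\infty\varphi(xT)(h-5)\,w\,dx.\tag{4}$$

The same integrals of $\varphi_\pm$ are denoted $q_\pm$ and $J_\pm$. At the maximum of $C_p/T^3$,

$$J(T_{\max})=2C_{\rm TLS}/(C_{\rm sm}T_{\max}^4)\ge0.\tag{5}$$

We need two sign-change rules [14].

**(R1)** If $\int D=0$ and $D$ has the sign sequence $+,-$, then $\int DF\le0$ for increasing $F$. To see this, subtract from $F$ its value at the crossing.

**(R2)** If $\int D=\int DX=0$ for a strictly monotone $X$, and $D$ has the sign sequence $+,-,+$, then $\int D\,F(X)\ge0$ for convex $F$. To see this, subtract from $F$ its chord through the two crossings.

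Three reference spectra fix the constants. The first is the step, $\varphi=1$ below $\omega_c$ and $0$ above. By Eq. (4), its $y$ peaks at $\omega_c/T=x_*$, the positive root of

$$\int_0^{x_*}(h-5)w\,dx=2\int_0^{x_*}w\,dx-x_*w(x_*)=0.$$

Termwise integration of $E=x^2\sum_nne^{-nx}$ gives

$$x_*=6.682,\qquad h_*\equiv h(x_*)=6.699,\qquad r_*\equiv\int_0^{x_*}w\,dx=0.5101.\tag{6}$$

For the other two, put $Q(s)=\int\Phi(sx)w\,dx$, which decreases from 1 to 0. Regard $\mathcal J=\int\Phi(sx)(h-5)w\,dx$ as a function of $Q$.

The slope $d\mathcal J/dQ$ is the mean of $h-5$ with weight $\chi(sx)w(x)$, where $\chi(z)=-z\Phi'(z)$. For both references, $\ln\chi$ is strictly concave in $\ln z$. Hence $\chi(s'x)/\chi(sx)$ decreases with $x$ when $s'>s$, and the mean decreases with $s$ by (R1). Thus $\mathcal J(Q)$ is strictly convex, with $\mathcal J(0)=0$ and $\mathcal J(1)=2$.

Integration by parts gives $\mathcal J=\int[2\Phi(sx)-\chi(sx)]w\,dx$. Its interior zero $r_\Phi=Q(s_\Phi)$ is at

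$$s_G^2=0.0379,\quad r_G=0.2485;\qquad 1/s_P=3.68,\quad r_P=0.265.\tag{7}$$

These values can be checked with the unit-step trapezoidal rule, which reproduces $I_6=732.487$ to all digits shown. At $s^2=0.0375$, the integrals of $\Phi_G$, $x^2\Phi_G$ and $x^4\Phi_G$ against $x^4E$ are 183.92, 4877.4 and $1.908\times10^5$. At $1/s=3.7$, those of $\Phi_P$, $\Phi_P^3$ and $\Phi_P^5$ are 196.09, 65.80 and 41.37. One Newton step then gives Eq. (7).

Since $r_\Phi<1/3$, convexity implies

$$\mathcal J(Q)<0\ \ \text{for }0<Q<r_\Phi,\qquad \mathcal J(Q)\le3(Q-r_\Phi)\ \ \text{for }r_\Phi\le Q\le1.\tag{8}$$

## 3. Results

**Position and height of the peak.** *Let $\Delta=y(T_{\max})$. Under (A) and (B),*

$$r_G\,C_{\rm sm}T_{\max}^2\ \le\ \Delta\ \le\ r_*\,C_{\rm sm}T_{\max}^2+1.18\,\frac{C_{\rm TLS}}{T_{\max}^2}+\varepsilon\,C_{\rm D},\tag{9}$$

*where*

$$\varepsilon=\frac1{(h_*-5)I_4}\int_{\Omega/T_{\max}}^\infty(h-h_*)\,x^2E\,dx .$$

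*The right-hand inequality needs only (A).*

For $\Omega/T_{\max}=8$, 10 and 12, one has $\varepsilon=0.157$, 0.076 and 0.028. Without tunneling states and for $\Omega\to\infty$, Eq. (9) reads

$$1.400\le K\le2.006,\qquad K\equiv T_{\max}\,(C_{\rm sm}/\Delta)^{1/2}.\tag{10}$$

The step attains the lower limit and the Gaussian the upper one, so neither can be improved.

To prove Eq. (9), set $T=T_{\max}$ and combine Eqs. (3) and (4):

$$(h_*-5)q-J=\int_0^\infty\varphi(xT)(h_*-h)\,w\,dx .$$

On $x<x_*$ we use $\varphi\le1$, so this range contributes at most $(h_*-5)r_*$ by the definition of $x_*$. On $x_*<x<\Omega/T$ the integrand is not positive. Beyond that, $g\ge0$ gives $-\varphi\le a/(bx^2T^2)$, and the contribution is at most $(h_*-5)\varepsilon C_{\rm D}/(C_{\rm sm}T^2)$. Inserting Eq. (5), with $2/(h_*-5)<1.18$, proves the right-hand inequality.

For the left-hand inequality, choose $s$ such that $Q(s)=q_+(T)$. By (B), the function

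$$D(x)=[\varphi_+(xT)-\Phi(sx)]\,w(x)$$

has the sign sequence $+,-$, and its integral vanishes. Rule (R1) with $F=h$ gives $J_+\le\mathcal J(q_+)$. Since $\varphi_-(xT)$ vanishes for $x<8$, we also have $J_-\ge3q_-$. With Eq. (5),

$$0\le3q_-\le J_-\le J_+\le\mathcal J(q_+).$$

The first part of Eq. (8) now forces $q_+\ge r_\Phi$, that is, $s\le s_\Phi$. The second part gives $q=q_+-q_-\ge r_\Phi\ge r_G$. This completes the proof.

The same $D$ controls the departure from the $T^5$ law. For $t<1$, the ratio $w(x/t)/w(x)$ decreases, since its logarithmic derivative is $[h(x)-h(x/t)]/x$. Rule (R1) therefore gives $q_+(tT_{\max})\ge Q(ts)\ge Q(ts_\Phi)$. Using $1-\Phi_G\le z^2$, $1-\Phi_P\le z^2/2$ and $\int x^2w\,dx=28\pi^2/5$, we obtain

$$1-2.1\,(T/T_{\max})^2\le q_+(T)\le1\qquad(T\le T_{\max}).\tag{11}$$

**The SPM spectrum satisfies (B).** The cutoff of Gil *et al.* [3], on which Ref. [6] relies, is

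$$\varphi=\int_0^1e^{-k^2v^2}d\tau,\qquad v=\tau(1-\tau^2),\quad k\propto\omega^3.$$

Hypothesis (B) with $\Phi_P$ means that $(\varphi^{-2}-1)/k^2$ is nondecreasing, or $\varphi+k\,d\varphi/dk\le\varphi^3$. With $X=e^{-k^2v^2}$, the left side is the mean of the convex function $X+2X\ln X$.

Because $v(\tau)$ is concave, the length of $\{\tau:v(\tau)>v_0\}$ is concave in $v_0$. Thus $v$ has a nondecreasing density on $[0,v_{\max}]$. Take the uniform density on $[0,L]$ with the same mean of $X$; this requires $L\ge v_{\max}$. The uniform density minus that of $v$ has the sign sequence $+,-,+$. By (R2),

$$\varphi+k\frac{d\varphi}{dk}\le\frac1L\int_0^L(1-2k^2v^2)e^{-k^2v^2}dv=e^{-k^2L^2}\le\varphi^3,$$

where the last step is Jensen's inequality, $\varphi\ge e^{-k^2L^2/3}$.

**The Debye coefficient.** Take two temperatures with $2T_1\le T_2\le T_{\max}/3$. There, $\varphi_-$ enters only through $x\ge24$ and changes $C_p$ by less than one part in $10^6$. We count this as measurement error and set $q=q_+$ at these two points.

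*Let $C_1+C_3T^2$ be the straight line through the two values of $C_p/T$. Put $P=(C_p/T^3)_{\max}$ and $U=T_1^2+T_2^2$. Under (A) and (B), $c_-\le C_{\rm sm}\le c_+$, where*

$$c_-=\frac{P-(1+\varepsilon)C_3-2.18\,C_1/T_{\max}^2}{0.511\,T_{\max}^2},\qquad c_+=\frac{P-C_3-C_1/T_{\max}^2}{0.248\,T_{\max}^2-U},\tag{12}$$

*and*

$$C_3-c_+U\ \le\ C_{\rm D}\ \le\ C_3-c_-U\left(1-2.24\,\frac{T_2^2}{T_{\max}^2}\right).\tag{13}$$

One may always take $\varepsilon=0.16$. All other quantities in these limits are read from the data.

For the proof, write $u_i=T_i^2$ and $q_i=q(T_i)$. Equation (3) gives

$$C_3=C_{\rm D}+C_{\rm sm}U\eta,\qquad\eta=\frac{u_2^2q_2-u_1^2q_1}{u_2^2-u_1^2},$$

$$C_{\rm TLS}=C_1+C_{\rm sm}u_1u_2\,\zeta,\qquad\zeta=\frac{u_2q_2-u_1q_1}{u_2-u_1}.$$

By (B), $\varphi_+$ is nonincreasing, so $q_2\le q_1\le1$. Together with Eq. (11) and $u_2\ge4u_1$, this gives $0\le\zeta\le1$ and

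$$\tfrac34<1-2.24\,u_2/T_{\max}^2\le\eta\le1.$$

Now substitute these expressions and $\Delta=P-C_{\rm D}-C_{\rm TLS}/T_{\max}^2$ into Eq. (9). Its left-hand inequality gives $C_{\rm sm}\le c_+$. Its right-hand inequality gives $C_{\rm sm}\ge c_-$, because $U\eta>2.18\,u_1u_2/T_{\max}^2$. Equation (13) then follows from $C_{\rm D}=C_3-C_{\rm sm}U\eta$.

An error bar for the polynomial fit follows too. Any least-squares estimate has the form $\hat C_{\rm D}=\sum_i\lambda_iC_p(T_i)/T_i$ and is exact when $q=1$. If all $T_i\le T_{\max}/3$, Eq. (11) yields

$$|\hat C_{\rm D}-C_{\rm D}|\le2.1\,c_+\sum_i|\lambda_i|\,T_i^6/T_{\max}^2.\tag{14}$$

Some hypothesis beyond (A) is unavoidable. For any $0<a'<a$, the spectrum $\min(g,\,a'\omega^2+b'\omega^4)$ differs from $g$ by a number of modes that vanishes as $b'\to\infty$. It still satisfies (A), and its specific heat is arbitrarily close to that of $g$, yet its Debye coefficient is smaller by the factor $a'/a$.

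**Shape of the peak and the ratio to $\theta_{\rm D}$.** Here we assume $\varphi\ge0$ throughout, as in models that add modes to a Debye background. Let $T_m$ be the maximum of $y$; it equals $T_{\max}$ when $C_{\rm TLS}=0$. Define $S(t)=y(tT_m)/y(T_m)$ and $H=y(T_m)/C_{\rm D}$. For $N$ atoms, let $3Nf$ be the number of excess modes, and define $\kappa$ by

$$\theta_{\rm D}/T_m=\kappa\,(H/f)^{1/3}.\tag{15}$$

Let $S_E$, $S_*$ and $S_G$ be the parameter-free shapes produced by a single frequency, the step and the Gaussian. *For every $t>0$:*

- *any $\varphi\ge0$ has $S(t)\ge S_E(t)$ and $\kappa\ge7.58$;*
- *if $\varphi$ is nonincreasing, then $S(t)\ge S_*(t)$ and $\kappa\ge8.22$;*
- *if in addition $\ln\varphi$ is concave in $\omega^2$, then $S(t)\le S_G(t)$ and $\kappa\le10.06$.*

To prove this, consider the probability density $\mu(x)=\varphi(xT_m)w(x)/q(T_m)$. Equation (4) gives $\langle h\rangle_\mu=5$. Since $a=9N/\theta_{\rm D}^3$,

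$$S(t)=t^{-3}\left\langle\frac{E(x/t)}{E(x)}\right\rangle_\mu,\qquad\kappa^3=\frac{4\pi^4}5\left\langle\frac1{E(x)}\right\rangle_\mu.\tag{16}$$

We claim that both averaged functions are convex in $h$. Differentiation gives

$$\frac{xh''}{h'}=\frac{(h-2)/x^2}{(\sinh x-x)/x^3}.$$

The numerator equals $\sum_{n\ge1}4/(x^2+4\pi^2n^2)$ and decreases, while the denominator increases. Hence $h'(px)/h'(x)$ decreases with $x$ for $p>1$ and increases for $p<1$. For $t$ on either side of 1, the derivative

$$\frac d{dh}\ln\frac{E(x/t)}{E(x)}=-\int_1^{1/t}\frac{h'(px)}{h'(x)}\,dp$$

therefore increases with $x$. The ratio is thus log-convex in $h$, and so is its limit $1/E$ as $t\to\infty$. This proves the claim.

The first assertion is now Jensen's inequality. Equality holds for a single frequency with $h=5$, which is the familiar $\omega=4.93\,T_m$ [16].

For nonincreasing $\varphi$, the difference $\mu-\mu_*$ from the step density has the sign sequence $+,-,+$. Rule (R2) with $X=h$ gives the second assertion.

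In the log-concave case, $\ln(\mu/\mu_G)$ is concave in $x^2$, so $\mu>\mu_G$ on at most one interval. A single crossing is excluded by the equal means of $h$. Rule (R2) then applies to $\mu_G-\mu$ and gives the third assertion.

The limits on $\kappa$ follow from the three values of $\langle1/E\rangle$, namely $1/E(4.928)$, $x_*^5/(5r_*I_6)$ and $3\sqrt\pi/(8s_G^5r_GI_6)$.

## 4. Discussion

We first ask how accurate the customary fit is. For the alcohols, the windows of Refs. [6,8] end near $T_{\max}/2$. As an example that can be followed by hand, take $C_{\rm TLS}=0$ and pass the polynomial through exact data at $T/T_{\max}=\frac16,\frac13,\frac12$. Then

$$\hat C_{\rm D}-C_{\rm D}=\frac{C_{\rm sm}T_{\max}^2}{864}\,(-13q_1+256q_2-243q_3),\qquad\frac{\hat C_{\rm sm}}{C_{\rm sm}}=\frac{5q_1-128q_2+243q_3}{120}.$$

Table 1 shows the outcome. The fit is accurate for the step. For the two smooth cutoffs it overestimates $C_{\rm D}$ by about $0.2\Delta$, or 10% at the peak heights of the alcohols, and it recovers only half of $C_{\rm sm}$. These examples do not show that published values are wrong, and many agree with elastic data [8]. They show that the window alone does not ensure accuracy.

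Equation (13) holds for all these spectra. Table 2 gives its half-width for the alcohols, with $T_1=0.5$ K, $T_2=1$ K and $\varepsilon=0.16$. It is 1.5–3.8% in $C_{\rm D}$, hence 0.5–1.3% in $\theta_{\rm D}$. We represented the two points by the published polynomials, so we quote only the widths; new central values would require the raw data. Measurement error must be added. For deuterated ethanol, errors of 1% at both points shift $C_3$ by at most about 3%.

We turn next to the position of the peak. The published coefficients give $K=1.34$–1.48, with mean 1.40, at the lower edge of Eq. (10). Within the rounding of the data, all obey Eq. (9) with $\varepsilon=0$ except 1-propanol, for which $\varepsilon=0.04$ suffices.

The limiting relation $T_{\max}=1.40\,(\Delta/C_{\rm sm})^{1/2}$ has no adjusted constant. It reproduces the seven temperatures with an rms error of 3.1%, against 7.9% for $\theta_{\rm D}/35$. The gain comes from 2-propanol, where the error falls from 19% to 2%, and it requires the peak height as an input. This near-equality is an observation, since only the inequality is proved. It may partly reflect the fit, which compresses the range of $K$ to 1.38–1.58 in Table 1.

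Equation (15) shows what the correlation with $\theta_{\rm D}$ measures. In the log-concave class $\kappa=9.14\pm0.92$, so a ratio of 35 means $f/H=1.3$–2.4%, whatever the origin of the modes. Doubling $f/H$ changes the ratio by only 21%, so its near-constancy is weak evidence for any particular mechanism. Taking $T_m\simeq T_{\max}$, the lower bound on $f$ is 0.6–0.7% for six of the alcohol phases and 0.3% for 2-propanol. For B$_2$O$_3$, with ratio 51 and $H=1.18$–1.70 [6], it is 0.5–0.7%. The larger ratio of this oxide is therefore compatible with a similar fraction of excess modes.

Finally, the bounds on $S$ bear on the scaling of $C_p/T^3$ curves [6,10]. In the log-concave class, $S(1/2)$ lies between 0.48 and 0.64, and $S(3/2)$ between 0.76 and 0.84. For equal $H\approx0.5$, as in the disordered ethanol phases, the vibrational curves normalized to their maxima must then agree within about $\pm3\%$ at these temperatures.

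The bounds also limit the width of the peak. Writing $S\simeq1-d(1-t)^2$ near the maximum, the reference shapes give $d_G=1.05$, $d_*=h_*-5=1.70$ and $d_E=2.32$. No monotone cutoff of the $\omega^4$ law can produce $d>1.70$. The value 3 fitted to cryocrystals [11], if it is the true curvature, cannot be produced by adding any set of modes to a Debye background. This gives a quantitative test for the narrower crystalline peaks noted in Ref. [6].

## 5. Conclusions

We have proved sharp two-sided bounds that connect the position and height of the maximum in $C_p/T^3$ with the $T^5$ coefficient. They give a calorimetric Debye coefficient with a guaranteed systematic error. For log-concave cutoffs we have also bounded the full peak shape and turned the empirical ratio $\theta_{\rm D}/T_{\max}$ into a count of excess modes. The results assume harmonic vibrations, a linear tunneling term and the stated conditions on the cutoff. They do not predict the number of excess modes, which remains a task for microscopic theory.

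## TABLES

**Table 1.** The three-point polynomial fit applied to the reference spectra. The apparent $K$ is computed from the fitted coefficients.

| Cutoff | $q_1$ | $q_2$ | $q_3$ | $(\hat C_{\rm D}-C_{\rm D})/\Delta$ | $\hat C_{\rm sm}/C_{\rm sm}$ | True $K$ | Apparent $K$ |
|---|---|---|---|---|---|---|---|
| Step | 1.0000 | 0.9998 | 0.9795 | 0.01 | 0.96 | 1.40 | 1.38 |
| $\Phi_P$ | 0.9974 | 0.9218 | 0.7288 | 0.20 | 0.53 | 1.94 | 1.58 |
| $\Phi_G$ | 0.9444 | 0.8044 | 0.6338 | 0.18 | 0.46 | 2.01 | 1.51 |

**Table 2.** Glassy alcohols, in units of mJ, mol and K. The first six rows are from Ref. [6], and the others are derived from them. OG denotes the orientational glass. The H-ethanol glass was not measured below 1.7 K.

| | H-ethanol glass | H-ethanol OG | D-ethanol glass | D-ethanol OG | 1-propanol | 2-propanol | Glycerol |
|---|---|---|---|---|---|---|---|
| $C_{\rm TLS}$ | 1.2 | 1.27 | 1.05 | 1.13 | 0.424 | 0.516 | 0.157 |
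| $C_{\rm D}$ | 1.55 | 1.45 | 1.80 | 1.72 | 1.77 | 2.54 | 0.855 |
| $C_{\rm sm}$ | 0.0432 | 0.0288 | 0.0572 | 0.0419 | 0.0367 | 0.0845 | 0.0139 |
| $P$ | 2.4 | 2.2 | 2.8 | 2.6 | 2.7 | 3.6 | 1.4 |
| $\theta_{\rm D}$ | 224 | 229 | 213 | 217 | 236 | 209 | 317 |
| $T_{\max}$ | 6.1 | 6.8 | 6.1 | 6.4 | 6.7 | 5.0 | 8.7 |
| $\theta_{\rm D}/35$ | 6.40 | 6.54 | 6.09 | 6.20 | 6.74 | 5.97 | 9.06 |
| $1.40(\Delta/C_{\rm sm})^{1/2}$ | 6.09 | 7.01 | 5.77 | 6.31 | 7.01 | 4.91 | 8.75 |
| $K$ | 1.40 | 1.36 | 1.48 | 1.42 | 1.34 | 1.43 | 1.39 |
| Half-width of Eq. (13) (% of $C_{\rm D}$) | – | 2.2 | 2.9 | 2.5 | 2.3 | 3.8 | 1.5 |
| $f$ at $\kappa=8.22$ (%) | 0.59 | 0.73 | 0.70 | 0.71 | 0.66 | 0.31 | 0.73 |
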